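\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Err}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Gradient-Free Methods for Non-Smooth Convex Optimization\\ on a Compact Set under Heavy-Tailed and Adversarial Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many two-point evaluations are needed to minimize a stochastic convex function whose Lipschitz constant has only a finite moment of order $1+\kappa$, $\kappa\in(0,1]$. On a $d$-dimensional ball, accuracy $\varepsilon$ with confidence $1-\delta$ costs $\Theta\big((d+\ln\frac1\delta)\,\varepsilon^{-(1+\kappa)/\kappa}\big)$ calls. This answers a question of Kornilov, Gasnikov, Dvurechensky and Dvinskikh. The same number of calls suffices on every convex compact set under adversarial noise of level $\max\{\varepsilon^2/\sqrt d,\ \varepsilon/d\}$, up to logarithms in the noise level. Up to logarithms, no method with polynomially many calls tolerates more on a ball. Without adversarial noise, we also find the minimax error on each individual convex compact set, up to a factor $\ln^{3/2}(3d)$, in terms of its metric entropy.
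\end{abstract}

\noindent\textbf{Keywords:} zeroth-order optimization, two-point feedback, heavy tails, adversarial noise, lower bounds, metric entropy

\section{Introduction}
The subject of this paper is the convex problem
\begin{equation}\label{eq:problem}
\min_{x\in\X} f(x),\qquad f(x)=\E_\xi[f(x,\xi)],
\end{equation}
where $\X\subset\R^d$ is a convex compact set of Euclidean diameter $D>0$ and $f(\cdot,\xi)$ is $M(\xi)$-Lipschitz. In one oracle call a method names two points $x,y$, a fresh $\xi$ is drawn, and the method receives $\phi(x,\xi)$ and $\phi(y,\xi)$, where
\[
\phi(x,\xi)=f(x,\xi)+\zeta(x),\qquad |\zeta(x)|\le\Delta .
\]
The function $\zeta$ is the adversarial noise. The stochastic noise is heavy-tailed: all we know is that $\E[M(\xi)^{1+\kappa}]\le M^{1+\kappa}$ for some $\kappa\in(0,1]$.

For $\kappa=1$ the optimal number of calls is of order $d(MD/\varepsilon)^2$ \cite{duchi,shamir}; see \cite{akhavan} for other norms. The case $\kappa<1$ was first treated by Kornilov, Gasnikov, Dvurechensky and Dvinskikh \cite{kgdd}. In the Euclidean setup their main theorems give accuracy $\varepsilon$ after
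\begin{equation}\label{eq:old}
\widetilde O\Big(\big(\sqrt d\,MD/\varepsilon\big)^{\frac{1+\kappa}{\kappa}}\Big)\ \text{ calls, provided that }\ \Delta\lesssim\frac{\varepsilon^2}{MD\sqrt d},
\end{equation}
where $\widetilde O$ hides logarithms, among them a power of $\ln\frac1\delta$. They asked whether this power of $d$ is optimal. The question is repeated in \cite{kornilov2}, and the same power is quoted as the best known in \cite{liuluo}.

Two other lines of work bear on \eqref{eq:old}. The first concerns subgradient oracles whose noise has a small moment in each fixed direction. Sharp rates for them were found by Liu \cite{liu} in expectation and by Zhang et al.\ \cite{zhang} with high probability. Combined with Lemma~\ref{lem:dir} below, their upper bounds yield our Euclidean upper bound for $\Delta=0$, so we claim little novelty for that special case. Their lower bounds concern a different oracle.

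The second concerns the noise level. Risteski and Li \cite{risteski} showed that, for $M=D=1$, the largest level tolerable with polynomially many calls is $\max\{\varepsilon^2/\sqrt d,\varepsilon/d\}$ up to logarithms. So the level in \eqref{eq:old} is maximal only when $\varepsilon\gtrsim MD/\sqrt d$. The level $\varepsilon/d$ is reached by simulated annealing \cite{belloni}, whose stochastic version uses $\widetilde O(d^{7.5}\varepsilon^{-2})$ calls under light tails. As far as we know, it has not been reached with the optimal number of calls, even for $\kappa=1$.

\paragraph{Contribution}
\begin{enumerate}
\item On every convex compact set, accuracy $\varepsilon$ with probability $1-\delta$ is reached after
\[
T=O\Big(\big(d+\ln\tfrac1\delta\big)\big(MD/\varepsilon\big)^{\frac{1+\kappa}{\kappa}}\Big)\ \text{ calls, provided that }\ \Delta\lesssim\max\Big\{\frac{\varepsilon^2}{MD\sqrt d},\ \frac{\varepsilon}{d\ln^2T}\Big\}.
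\]
The method for the second noise level queries feasible points only.
\item On a ball this number of calls is optimal jointly in $d$, $\varepsilon$ and $\delta$. The noise level is optimal up to a factor $O(\ln^3T)$.
\item For $\Delta=0$ we find the minimax error on each convex compact set up to a factor $O(\ln^{3/2}(3d))$. For $\ell_p$-balls there is a transition at $p=\frac{2+2\kappa}{1+3\kappa}$. Above it we find the exact order, which is a power of $d$. Below it the dependence on $d$ is at most logarithmic.
\end{enumerate}
These are statements about oracle calls. We do not optimize arithmetic cost.

\paragraph{Organization} Section~\ref{sec:prelim} fixes the setting. Sections~\ref{sec:first} and~\ref{sec:second} describe two algorithms, one adapted to the shape of $\X$ and one to the adversarial noise. Section~\ref{sec:lower} contains the lower bounds and the minimax rates, and Section~\ref{sec:restarts} treats the growth condition. Complete proofs follow the references.

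\section{Preliminaries}\label{sec:prelim}
\paragraph{Notations} We write $\|\cdot\|$ for the Euclidean and the operator norm, $B_p^d$ for the unit $\ell_p$-ball, and $\Pi$ for the Euclidean projection onto $\X$. Let $\X_\tau=\X+\tau B_2^d$ and $\clip(s)=\max\{-1,\min\{1,s\}\}$. The point $x^*$ solves \eqref{eq:problem}, and $\E_t$ is the expectation given the history before iteration $t$. Throughout, $\delta\in(0,1/8]$ and
\[
\theta=\frac{\kappa}{1+\kappa}\in\Big(0,\frac12\Big],\qquad L=\ln\frac4\delta .
\]
The letter $C$ and the signs $\lesssim,\gtrsim$ refer to absolute constants. In particular, they do not depend on $\kappa$.

\subsection{Assumptions}
The assumptions are those of \cite{kgdd}. They involve a radius $\tau$, and queries must lie in $\X_\tau$.
\begin{assumption}[Convexity]\label{as:1}
Each $f(\cdot,\xi)$ is convex on $\X_\tau$.
\end{assumption}
\begin{assumption}[Moment of the Lipschitz constant]\label{as:2}
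Each $f(\cdot,\xi)$ is $M(\xi)$-Lipschitz on $\X_\tau$, and $\E[M(\xi)^{1+\kappa}]\le M^{1+\kappa}$.
\end{assumption}
\begin{assumption}[Adversarial noise]\label{as:3}
The function $\zeta$ is measurable and $|\zeta|\le\Delta$ on $\X_\tau$.
\end{assumption}
It follows that $f$ is convex and $M$-Lipschitz. The formula $\min_{y\in\X_\tau}\{f(y)+M\|x-y\|\}$ extends $f$ to $\R^d$ with both properties. Our upper bounds use convexity of the mean $f$ only.

\paragraph{Randomized smoothing.} For $\tau>0$ let $f_\tau(x)$ be the average of $f$ over $x+\tau B_2^d$, and let $\mathbf e$ be uniform on the unit sphere. It is standard (see \cite[Lemma 2.2]{kgdd}) that $f_\tau$ is convex and $M$-Lipschitz, and that
\begin{equation}\label{eq:smooth}
f\le f_\tau\le f+M\tau,\qquad \nabla f_\tau(x)=\E\Big[\frac d\tau f(x+\tau\mathbf e)\,\mathbf e\Big].
\end{equation}

\paragraph{Gradient estimate.} The first algorithm uses the usual vector
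\[
g(x,\xi,\mathbf e)=\frac d{2\tau}\big(\phi(x+\tau\mathbf e,\xi)-\phi(x-\tau\mathbf e,\xi)\big)\mathbf e .
\]
Its norm is of order $\sqrt d\,M$, which is the origin of the factor $\sqrt d$ in \eqref{eq:old}. In a fixed direction it is much smaller.
\begin{lemma}\label{lem:dir}
Let $B=\sqrt d\,\Delta/\tau$. Under Assumptions \ref{as:1}--\ref{as:3}, for $x\in\X$ and $\|v\|\le1$,
\[
\|\E[g]-\nabla f_\tau(x)\|\le B,\qquad \E|\ip gv|^{1+\kappa}\le(3M+B)^{1+\kappa}.
\]
\end{lemma}
The lemmas of Sections~\ref{sec:prelim}--\ref{sec:second} are proved in Section~\ref{sec:lemmas}.

\section{First Algorithm: \texttt{ZO-MSW}}\label{sec:first}
The method represents points of $\X$ as mixtures of vectors of different lengths. It clips the gradient estimate separately along each of them.

\subsection{Weighted covers}
\begin{definition}
Fix $T$, $\delta$ and $\kappa$. For $\rho>0$, a \emph{$\rho$-cover} of $\X$ consists of a point $o$, vectors $v_1,\dots,v_n$ and numbers $h_1,\dots,h_n$ such that
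\[
\sum_i e^{-h_i}\le\frac\delta2,\qquad \|v_i\|\le\rho\Big(\frac T{h_i}\Big)^\theta,\qquad \X\subset o+\conv\{v_1,\dots,v_n\}+\rho B_2^d .
\]
\end{definition}
Let $r_k$ be the least radius for which $\X$ is covered by at most $e^k$ balls with centers in $\X$. Let $w=\E\max_{x\in\X}\ip zx$, with $z\sim N(0,I)$, be the Gaussian width. It satisfies $D/\sqrt{2\pi}\le w\le\sqrt d\,D$.

\begin{lemma}\label{lem:covers}
There are $\rho$-covers with each of the following bounds.
\begin{enumerate}
\item $\rho\le D\big((\ln n+L)/T\big)^\theta$, if $\X$ is a polytope with $n$ vertices.
\item $\rho\lesssim D(h/T)^\theta+\sum_k r_k(k/T)^\theta$ for any $h\in[L,T]$. The sum is over $k\in\{h,2h,4h,\dots\}$ with $k\le T$.
\item $\rho\lesssim D\big((w^2/D^2+L)/T\big)^\theta$. In particular, $\rho\lesssim D\big((d+L)/T\big)^\theta$.
\end{enumerate}
\end{lemma}

\subsection{Zeroth-order multi-scale weights (\texttt{ZO-MSW})}
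The weight update in Algorithm~\ref{alg:1} is the multi-scale rule of Bubeck et al.\ \cite{multiscale}, and the correction by $n_t$ is the constraint reduction of Cutkosky and Orabona \cite{cutkosky}. Clipping of inner products inside exponential weights also appears in \cite{zhang}, and chaining was used for online prediction in \cite{cbl}.

\begin{algorithm}[h]
\caption{\texttt{ZO-MSW}}\label{alg:1}
\begin{algorithmic}[1]
\Procedure{ZO-MSW}{number of calls $T$, radius $\tau$, $\rho$-cover $(o,v_i,h_i)$}
\State $\bar M\gets M+\sqrt d\,\Delta/\tau$,\quad $q_i\gets h_i/T$,\quad $\alpha_{0,i}\gets e^{-h_i}/\sum_je^{-h_j}$
\For{$t=0,\dots,T-1$}
\State $y_t\gets o+\sum_i\alpha_{t,i}v_i$,\quad $x_t\gets\Pi y_t$
\State $n_t\gets(y_t-x_t)/\|y_t-x_t\|$, or $0$ if $y_t=x_t$
\State Draw $\mathbf e_t$, call the oracle, and set $g_t\gets g(x_t,\xi_t,\mathbf e_t)+\bar Mn_t$
\State $u_{t,i}\gets\clip\big(q_i\ip{g_t}{v_i}/(4\bar M\rho)\big)$
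\State $\alpha_{t+1,i}\gets\alpha_{t,i}\exp(q_i\lambda_t-u_{t,i})$, with $\lambda_t\in\R$ such that $\sum_i\alpha_{t+1,i}=1$
\EndFor
\State \textbf{return} $\bar x\gets\frac1T\sum_{t<T}x_t$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:first}
Let Assumptions \ref{as:1}--\ref{as:3} hold with $\tau>0$. With probability at least $1-\delta$, the output of Algorithm~\ref{alg:1} satisfies
\[
f(\bar x)-f(x^*)\le M\tau+\frac{\sqrt d\,\Delta}\tau D+46\Big(M+\frac{\sqrt d\,\Delta}\tau\Big)\rho .
\]
The same bound holds in expectation with $54$ in place of $46$.
\end{theorem}
The idea is to bound $\sum_t\lambda_t$ from above by the loss of each $v_i$ and from below by the loss of the method. The normalization makes the bias and the fluctuations equal at all scales. The proof is in Section~\ref{sec:proof1}.

\subsection{Discussion}
\paragraph{Comparison with mirror descent} The leading term in \cite[Theorem 4.3]{kgdd} is $\sqrt d\,a_q\mathcal D_\Psi MT^{-\theta}$. There $\mathcal D_\Psi$ bounds the $\ell_p$-diameter of $\X$, and $a_q$ bounds the expected dual norm of $\mathbf e$. H\"older's inequality gives $w\le\sqrt d\,a_q\mathcal D_\Psi$. For fixed $\delta$, Lemma~\ref{lem:covers}(3) makes our leading term of order at most
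\[
(D/w)^{\frac{1-\kappa}{1+\kappa}}\,wMT^{-\theta}.
\]
So it is never of larger order, whichever prox-function is used.

\paragraph{Cost of an iteration} An iteration takes one projection, one scalar equation and $O(nd)$ further operations. For the simplex and $B_1^d$ one has $n\le2d$. In general $n$ is exponentially large.

\section{Second Algorithm: \texttt{ZO-AS}}\label{sec:second}
The level $\varepsilon^2/\sqrt d$ comes from balancing $M\tau$ against $\sqrt d\,\Delta D/\tau$. To pass it, we start with a wide smoothing distribution and let it contract only in the directions in which $f$ is curved.

\subsection{A convex extension}
A wide distribution leaves $\X$. We therefore need a convex extension of $f$ that can be evaluated by one feasible query and does not amplify the stochastic noise. Let $U\in\R^d$ have density proportional to $e^{-\|u\|/\sigma}$, and put
\begin{equation}\label{eq:ext}
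\pi(y)=\E[\Pi(y+U)],\qquad \omega(y)=\frac1{2\sigma}\E[\dist^2(y+U,\X)],\qquad \tilde f=f\circ\pi+M\omega .
\end{equation}
The maps $\pi$ and $\omega$ do not depend on $f$.
\begin{lemma}\label{lem:ext}
The map $\pi$ is $1$-Lipschitz with values in $\X$. The gradient $\nabla\omega$ is $\frac1\sigma$-Lipschitz and has norm at most $d$ on $\X$. If $f$ is convex and $M$-Lipschitz on $\X$, then $\tilde f$ is convex on $\R^d$, and $|\tilde f-f|\le2Md^2\sigma$ on $\X$.
\end{lemma}

\subsection{Zeroth-order adaptive smoothing (\texttt{ZO-AS})}
For an integer $T\ge d+L$ set
\begin{equation}\label{eq:params}
\begin{gathered}
h=d+L,\qquad q=\frac hT,\qquad \Lambda=6\ln T,\qquad R=100d\Lambda^2,\qquad a=\frac DR,\qquad \sigma=\frac D{T^3},\\
\lambda=T^{-6},\qquad N=\frac T\lambda,\qquad \eta=\frac R{500h},\qquad \gamma=\frac1{3000h\Lambda},\qquad c=\frac{20aMq^\theta+8\Delta}q .
\end{gathered}
\end{equation}
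The updates of $x_t$ and $P_t$ in Algorithm~\ref{alg:2} follow the second-order bandit method of Lattimore and Gy\"orgy \cite{lg}, and so does the potential in the proof. See \cite{fokkema,bakhtiari} for constrained versions. The bound in \cite{lg} is $\widetilde O(d^3\varepsilon^{-2})$, for one-point feedback with unbiased sub-Gaussian noise. What we add is the extension \eqref{eq:ext} and an analysis that allows bias and heavy tails and keeps all logarithms out of the leading term. The penalty $\omega$ is steep but known, so we take many small steps and call the oracle in only a fraction $\lambda$ of them.

\begin{algorithm}[h]
\caption{\texttt{ZO-AS}}\label{alg:2}
\begin{algorithmic}[1]
\Procedure{ZO-AS}{parameters \eqref{eq:params}, point $x_0\in\X$}
\State $P_0\gets a^{-2}I$
\For{$t=0,\dots,N-1$}
\State Draw independent $z_t,z_t'\sim N(0,I)$ and $\chi_t\sim\mathrm{Bernoulli}(\lambda)$
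\State If $\chi_0+\dots+\chi_t>3T$, stop and return $x_0$\label{line:cap}
\State $A_t\gets P_t^{-1/2}$,\quad $y_t\gets x_t+A_tz_t$,\quad $y_t'\gets x_t+A_tz_t'$
\State $s_t\gets\lambda M(\omega(y_t)-\omega(y_t'))$
\State If $\chi_t=1$, call the oracle and add $\phi(\pi(y_t),\xi_t)-\phi(\pi(y_t'),\xi_t)$ to $s_t$
\State $u_t\gets\clip(s_t/c)$ if $\gamma\|z_t\|^2\le\frac12$, and $u_t\gets0$ otherwise
\State $P_{t+1}\gets A_t^{-1}\big(I+\gamma u_t(z_tz_t^\top-I)\big)A_t^{-1}$
\State $x_{t+1}\gets\arg\min_{x\in\X}\|P_{t+1}^{1/2}(x-x_t+\eta u_tA_tz_t)\|$
\EndFor
\State \textbf{return} $\bar x\gets\frac1N\sum_{t<N}x_t$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:second}
Let Assumptions \ref{as:1}--\ref{as:3} hold with $\tau=0$, and let $T\ge d+L$. Algorithm~\ref{alg:2} makes at most $3T$ calls, all at points of $\X$. With probability at least $1-\delta$,
\[
f(\bar x)-f(x^*)\lesssim MD\Big(\frac{d+L}T\Big)^{\frac\kappa{1+\kappa}}+d\Delta\ln^2T .
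\]
\end{theorem}
The idea is that the smoothing error at step $t$ is at most the trace of a smoothed Hessian, and these traces telescope into $\ln\det P_N$. Meanwhile the solution stays within distance $2R$ of $x_t$ in the metric $P_t$, so the adversarial noise costs only $O(R\Delta)$. The proof is in Section~\ref{sec:proof2}.

\subsection{Discussion}
\paragraph{Cost of feasibility} The extension and the $T^7$ iterations serve only to keep the queries in $\X$. If the assumptions hold on all of $\R^d$, take $\pi(y)=y$, $\omega=0$ and $\lambda=1$. The proof is unchanged, and the method makes $T$ iterations, each with one projection and $O(d^3)$ further operations.

\section{Lower Bounds}\label{sec:lower}
Fix $\X$, $M$, $\kappa$, $\Delta$, $T$, $\delta$, and take $\tau=D$. The \emph{minimax error} $\Err$ is the infimum of all $\varepsilon$ with the following property: some randomized method with at most $T$ calls returns $\hat x\in\X$ such that $\PP(f(\hat x)-f(x^*)>\varepsilon)\le\delta$ on every instance satisfying Assumptions \ref{as:1}--\ref{as:3}. Put $d_T=d/\ln(24T)$.

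\begin{theorem}\label{thm:lower}
The following bounds hold for all $T\ge1$, the first three already for $\Delta=0$.
\begin{enumerate}
\item $\Err\gtrsim MD\min\{1,L/T\}^\theta$.
\item If $\X$ contains a $d$-dimensional cube of diameter $2\varrho$, then $\Err\gtrsim M\varrho\min\{1,d/T\}^\theta$.
\item $\Err\gtrsim Mr_k\big(k/(T\ln(3d))\big)^\theta$ for $2\le k\le T$.
\item If $\X$ is a ball, then $\Err\gtrsim\min\big\{MD,\ (MD\Delta\sqrt{d_T})^{1/2},\ d_T\Delta\big\}$.
\end{enumerate}
\end{theorem}
Parts 1--3 combine Gaussian gradient noise, as in \cite{duchi}, with the classical device of an oracle that is rarely informative \cite{ny,liu,zhang}. Part 4 is the bound of Risteski and Li \cite{risteski}; we include a short proof for the present model. See Section~\ref{sec:proof3}. Together with the upper bounds this gives the main result.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Let $T\ge d+L$. For every $\X$,
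\begin{equation}\label{eq:upper}
\Err\lesssim MD\Big(\frac{d+L}T\Big)^\theta+\min\Big\{MD,\ \big(MD\Delta\sqrt d\big)^{1/2},\ d\Delta\ln^2T\Big\}.
\end{equation}
If $\X$ is a ball, then also
\begin{equation}\label{eq:lower}
\Err\gtrsim MD\Big(\frac{d+L}T\Big)^\theta+\min\Big\{MD,\ \big(MD\Delta\sqrt{d_T}\big)^{1/2},\ d_T\Delta\Big\}.
\end{equation}
\item Let $\Delta=0$, $T\ge L$ and $S=\sup_{2\le k\le T}r_k(k/T)^\theta$. For every $\X$,
\[
D\Big(\frac LT\Big)^\theta+\frac S{\sqrt{\ln(3d)}}\ \lesssim\ \frac\Err M\ \lesssim\ D\Big(\frac LT\Big)^\theta+S\ln(3d).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
1. The bound $\Err\le MD$ is trivial, so for \eqref{eq:upper} we may assume $T\ge6(d+L)$ and $\sqrt d\,\Delta\le MD$. The second entry of the minimum comes from Theorem~\ref{thm:first} and Lemma~\ref{lem:covers}(3), with the radius $(\sqrt d\,\Delta D/M)^{1/2}\le D$, or a radius tending to $0$ if $\Delta=0$. The third comes from Theorem~\ref{thm:second} with $\lfloor T/3\rfloor$ in place of $T$. Parts 1, 2 and 4 of Theorem~\ref{thm:lower} give \eqref{eq:lower}.

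2. The lower bound follows from parts 1 and 3 of Theorem~\ref{thm:lower}. For the upper bound use Theorem~\ref{thm:first} and Lemma~\ref{lem:covers}(2) with $h=L$. There are $O(\ln(3d))$ terms with $k<d^2$, each at most $S$. For $k\ge d^2$ the volume bound gives $r_k\le3De^{-k/d}\le3De^{-\sqrt k}$, so the remaining terms add up to $O(DT^{-\theta})$.
\end{proof}

\subsection{Discussion}
\paragraph{Oracle complexity and admissible noise} By \eqref{eq:upper}, accuracy $\varepsilon\le MD$ is reached when
\begin{equation}\label{eq:complexity}
T=\Big\lceil(d+L)\Big(\frac{CMD}\varepsilon\Big)^{\frac{1+\kappa}\kappa}\Big\rceil,\qquad
C\Delta\le\max\Big\{\frac{\varepsilon^2}{MD\sqrt d},\ \frac\varepsilon{d\ln^2T}\Big\}.
\end{equation}
On a ball, for $\varepsilon\le MD/C$, only the constant in this $T$ can be improved, and the noise level can be raised by at most a factor $O(\ln^3T)$.

\paragraph{Standard sets} Let $p_\kappa=\frac{2+2\kappa}{1+3\kappa}$. Table~\ref{tab} is derived at the end of Section~\ref{sec:proof3}.

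\begin{table}[h]
\centering
\caption{Order of $T^\theta\Err/M$ for $\Delta=0$, $\delta=\frac18$, $d\ge2$ and $T\ge d+L$. Constants depend on $p$ and $\kappa$.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
$\X$ & Upper bound of \cite{kgdd} & Upper bound here & Lower bound here\\
\hline
$B_p^d$, $p_\kappa<p\le\infty$ & $d^{1-1/p}$ & $d^{\theta+1/2-1/p}$ & $d^{\theta+1/2-1/p}$\\
$B_p^d$, $p=p_\kappa>1$ & $d^{1-1/p}$ & $\ln^{1+\theta}d$ & $1$\\
$B_p^d$, $1<p<p_\kappa$ & $d^{1-1/p}$ & $\ln^\theta d$ & $1$\\
$B_1^d$, simplex & $\ln d$ & $\ln^\theta d$ & $1$\\
\hline
\end{tabular}
\end{table}

\section{Algorithms with Restarts}\label{sec:restarts}
As in \cite[Section 5]{kgdd}, restarts turn \eqref{eq:complexity} into a faster rate under a growth condition.
\begin{assumption}[Growth]\label{as:4}
For some $r>1$ and $\mu>0$, $\frac\mu2\|x-x^*\|^r\le f(x)-f(x^*)$ on $\X$.
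\end{assumption}
\begin{theorem}
Let Assumptions \ref{as:1}--\ref{as:4} hold with $\tau=D$. Accuracy $\varepsilon<MD$ is reached with probability $1-\delta$ within
\[
T=O\bigg((d+L)\Big(\frac M{\mu^{1/r}\varepsilon^{1-1/r}}\Big)^{\frac{1+\kappa}\kappa}\bigg)\ \text{ calls, if }\
C\Delta\le\max\Big\{\frac{\mu^{1/r}\varepsilon^{2-1/r}}{M\sqrt d},\ \frac\varepsilon{d\ln^2(T+2)}\Big\}.
\]
The constant in $O(\cdot)$ depends on $r$ and $\kappa$.
\end{theorem}
\begin{proof}
Let $\varepsilon_j=2^j\varepsilon$, and let $j$ run from $\lceil\log_2(MD/\varepsilon)\rceil-1$ down to $0$. Stage $j$ starts from a point with gap at most $2\varepsilon_j$; initially any point will do. The ball of radius $R_j=(4\varepsilon_j/\mu)^{1/r}$ around that point contains $x^*$. Apply \eqref{eq:complexity} to the intersection of this ball with $\X$, with accuracy $\varepsilon_j$ and failure probability $2^{-j-1}\delta$. Skip the stage if the intersection has diameter at most $\varepsilon_j/M$.

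The stage costs at most $2(d+L+j+1)(2CMR_j/\varepsilon_j)^{1/\theta}$ calls. Since $R_j/\varepsilon_j$ decreases geometrically in $j$, the total is as stated. Both $\varepsilon_j$ and $\varepsilon_j^2/R_j$ increase with $j$, so the noise condition holds at every stage.
\end{proof}

\section{Conclusion and Future Work}
Heavy tails change the exponent of $\varepsilon$ in two-point convex optimization, but the worst-case dependence on the dimension stays linear. Nearly maximal tolerance to adversarial noise costs only a constant factor in the number of calls. Three questions remain open.
\begin{enumerate}
\item The noise terms in \eqref{eq:upper} and \eqref{eq:lower} differ by logarithms of $T$.
\item For individual sets our bounds differ by logarithms of $d$. In particular, we do not know whether $\ln^\theta d$ is needed on the simplex.
\item Both algorithms use $M$, $\kappa$ and $\Delta$, and in full generality both are expensive to run. It would be useful to have cheap parameter-free versions.
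\end{enumerate}

\section{Proofs of Lemmas}\label{sec:lemmas}
\subsection{Gradient estimate}
Suppose a measure satisfies the Poincar\'e inequality $\operatorname{Var}G\le K\,\E\|\nabla G\|^2$, and let $G$ be centered and $1$-Lipschitz. Applying the inequality to $G$ and to $G^2$ gives
\begin{equation}\label{eq:fourth}
\E G^4=(\E G^2)^2+\operatorname{Var}(G^2)\le5K^2 .
\end{equation}
One can take $K=1$ for the standard Gaussian measure, and $K=2$ for the sphere of radius $\sqrt d$ when $d\ge2$.

\begin{proof}[Proof of Lemma \ref{lem:dir}]
Put $z=\sqrt d\,\mathbf e$, so that $\E\ip zv^2\le1$ and $\E\ip zv^4\le3$. Then $g=(s+b)z$, where $|b|\le B$ is the contribution of $\zeta$ and
\[
s=\frac{\sqrt d}{2\tau}\Big(f\big(x+\tfrac\tau{\sqrt d}z,\xi\big)-f\big(x-\tfrac\tau{\sqrt d}z,\xi\big)\Big).
\]
By \eqref{eq:smooth}, $\E[sz]=\nabla f_\tau(x)$. Also $\|b\ip zv\|_{L^2}\le B$. This proves the first claim.

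For fixed $\xi$, $s$ is an odd $M(\xi)$-Lipschitz function of $z$. Hence $\E_zs^4\le20M(\xi)^4$, by \eqref{eq:fourth} for $d\ge2$ and trivially for $d=1$. By Cauchy--Schwarz, $s\ip zv$ has $L^2$-norm in $z$ at most $60^{1/4}M(\xi)\le3M(\xi)$. So its $L^{1+\kappa}$-norm in $(z,\xi)$ is at most $3M$, and Minkowski's inequality gives the second claim.
\end{proof}

\subsection{Covers}
\begin{proof}[Proof of Lemma \ref{lem:covers}]
For part 1 take $o\in\X$, let $o+v_i$ be the vertices, and put $h_i=\ln n+L$.

For parts 2 and 3, let $L\le h\le T$ and let $J$ be the largest integer with $2^Jh\le T$. Suppose $N_0,\dots,N_J\subset\X$ satisfy $|N_j|\le\exp(2^jh)$. Let $x^j$ be a point of $N_j$ nearest to $x$. Fix $o\in\X$ and put $N_{-1}=\{o\}$, $x^{-1}=o$. Define $H_j=3\cdot2^jh$ and
\[
\rho=\sup_{x\in\X}\Big(\|x-x^J\|+\sum_{j=0}^J(H_j/T)^\theta\|x^j-x^{j-1}\|\Big).
\]
For each $j$ and each pair of distinct points $y\in N_j$, $y'\in N_{j-1}$, take the vector $\rho(T/H_j)^\theta\frac{y-y'}{\|y-y'\|}$ with the number $H_j$. Add the zero vector with the number $h$. Then
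\[
\sum_ie^{-h_i}\le e^{-h}+\sum_{j\ge0}e^{-1.5\cdot2^jh}\le2e^{-h}\le\delta/2 .
\]
By the definition of $\rho$, the sum $x^J-o=\sum_j(x^j-x^{j-1})$ is a convex combination of these vectors. So we have a $\rho$-cover. The triangle inequality and $2^Jh>T/2$ give
\begin{equation}\label{eq:chain}
\rho\lesssim D(h/T)^\theta+\sup_{x\in\X}\sum_{j=0}^J(2^jh/T)^\theta\dist(x,N_j).
\end{equation}
Part 2 follows by taking optimal nets.

For part 3 we use the majorizing measure theorem \cite{talagrand}: there are sets $K_m\subset\X$ with $|K_m|\le2^{2^m}$ and $\sup_x\sum_{m\ge0}2^{m/2}\dist(x,K_m)\lesssim w$. Let $h=2^{m_0}$ be the least power of two not below $L+w^2/D^2$. If $h>T$, the zero vector alone gives a $D$-cover. Otherwise take $N_j=K_{m_0+j}$. Since $\theta\le\frac12$, the sum in \eqref{eq:chain} is $\lesssim(h/T)^\theta w/\sqrt h\le D(h/T)^\theta$.
\end{proof}

\subsection{Extension}
\begin{proof}[Proof of Lemma \ref{lem:ext}]
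The function $\beta(y)=\frac12\dist^2(y,\X)$ is convex, with $1$-Lipschitz gradient $y-\Pi y$. Since $\E U=0$, we get $\sigma\nabla\omega(y)=y-\pi(y)$. The Lipschitz claims and the inclusion $\pi(y)\in\X$ follow by averaging.

The norm $\|U\|$ has a Gamma law, with $\E\|U\|=d\sigma$ and $\E\|U\|^2=d(d+1)\sigma^2$. So for $x\in\X$ we have $\|\pi(x)-x\|\le d\sigma$ and $0\le\omega(x)\le d^2\sigma$. This gives the bounds on $\nabla\omega$ and on $\tilde f-f$.

It remains to prove convexity. Integration by parts gives $\E\nabla\beta(y+U)=\frac1\sigma\E\big[\beta(y+U)\frac U{\|U\|}\big]$. Hence, for $\|g\|\le M$,
\[
\ip g{\pi(y)}+M\omega(y)=\ip gy+\frac1\sigma\E\Big[\beta(y+U)\Big(M-\frac{\ip gU}{\|U\|}\Big)\Big].
\]
The last factor is nonnegative, so this function of $y$ is convex. On $\X$, the function $f$ is a supremum of affine functions with slopes of norm at most $M$. Therefore $\tilde f$ is a supremum of convex functions.
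\end{proof}

\section{Proof of \texttt{ZO-MSW} Convergence}\label{sec:proof1}
\begin{proof}[Proof of Theorem \ref{thm:first}]
Number the vectors so that $h_1$ is smallest. Note that $h_1\ge1$, so $1/q_i\le T$. Fix $m\ge0$ and put
\[
\bar g_t=\E_tg_t,\qquad l_{t,i}=\frac{\ip{\bar g_t}{v_i}}{4\bar M\rho},\qquad l_t=\sum_i\alpha_{t,i}l_{t,i}.
\]
By Lemma~\ref{lem:dir}, $\ip{g_t}{v_i}$ has conditional $L^{1+\kappa}$-norm at most $4\bar M\|v_i\|$. So the argument $Y$ of the clipping in $u_{t,i}$ satisfies $\E_t|Y|^{1+\kappa}\le(q_i^{1-\theta})^{1+\kappa}=q_i$. Both $|Y-\clip Y|$ and $(\clip Y)^2$ are at most $|Y|^{1+\kappa}$. Thus
\begin{equation}\label{eq:u}
|\E_tu_{t,i}-q_il_{t,i}|\le q_i,\qquad \E_tu_{t,i}^2\le q_i .
\end{equation}

\textbf{Step 1: upper bound on $\sum_t\lambda_t$.} Since $e^u\le1+u+u^2$ on $[-1,1]$, \eqref{eq:u} gives $\E_te^{u_{t,i}}\le\exp(q_il_{t,i}+2q_i)$. By Markov's inequality for the corresponding supermartingale, with probability at least $1-e^{-h_i-m}$,
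\[
\sum_tu_{t,i}\le q_i\sum_tl_{t,i}+3h_i+m .
\]
From $\alpha_{T,i}\le1$ and $\alpha_{0,i}\ge e^{-h_i}$ we get $q_i\sum_t\lambda_t\le\sum_tu_{t,i}+h_i$. Therefore
\begin{equation}\label{eq:lamup}
\sum_t\lambda_t\le\sum_tl_{t,i}+(4+m)T .
\end{equation}

\textbf{Step 2: lower bound on $\sum_t\lambda_t$.} Let
\[
W_t=\sum_i\frac{\alpha_{t,i}}{q_i}\in[0,T],\qquad X_t=\sum_i\frac{q_1\alpha_{t,i}}{q_i}\big(e^{-u_{t,i}}-1\big).
\]
We have $\alpha_{t,i}e^{-u_{t,i}}=\alpha_{t+1,i}e^{-q_i\lambda_t}\ge\alpha_{t+1,i}(1-q_i\lambda_t)$. Dividing by $q_i$ and summing over $i$ gives $\lambda_t\ge W_{t+1}-W_t-X_t/q_1$.

The function $\exp(e^x-1)$ has positive Taylor coefficients and $e^{e-1}<6$, so it is at most $1+x+4x^2$ on $[-1,1]$. The coefficients in $X_t$ add up to at most $1$. Hence Jensen's inequality and \eqref{eq:u} give
\[
\E_te^{X_t}\le1+\sum_i\frac{q_1\alpha_{t,i}}{q_i}\E_t\big[-u_{t,i}+4u_{t,i}^2\big]\le\exp\big(q_1(5-l_t)\big).
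\]
So with probability at least $1-e^{-h_1-m}$ we have $\sum_tX_t\le6h_1+m-q_1\sum_tl_t$, and then
\begin{equation}\label{eq:lamlow}
\sum_t\lambda_t\ge\sum_tl_t-(7+m)T .
\end{equation}

\textbf{Step 3: conclusion.} With probability at least $1-\delta e^{-m}$, \eqref{eq:lamlow} holds and \eqref{eq:lamup} holds for all $i$. Then
\[
\frac1T\sum_t\ip{\bar g_t}{y_t-o-v_i}\le(44+8m)\bar M\rho\quad\text{for all }i.
\]
Write $\bar g_t=G_t+\bar Mn_t$. By Lemma~\ref{lem:dir}, $\|G_t-\nabla f_\tau(x_t)\|\le B$, so $\|G_t\|\le\bar M$ and $\|\bar g_t\|\le2\bar M$. The point $x^*$ is within $\rho$ of $o+\conv\{v_i\}$. Thus $\frac1T\sum_t\ip{\bar g_t}{y_t-x^*}\le(46+8m)\bar M\rho$.

The projection property gives $\ip{n_t}{y_t-x^*}\ge\|y_t-x_t\|$, and so
\[
\ip{G_t}{x_t-x^*}\le\ip{G_t}{y_t-x^*}+\bar M\|y_t-x_t\|\le\ip{\bar g_t}{y_t-x^*}.
\]
Finally, $f(x_t)-f(x^*)\le M\tau+BD+\ip{G_t}{x_t-x^*}$ by \eqref{eq:smooth}. Average over $t$ and use convexity. Taking $m=0$ proves the first claim, and integrating the tail over $m$ proves the second.
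\end{proof}

\section{Proof of \texttt{ZO-AS} Convergence}\label{sec:proof2}
Note that $T\ge5$, $d\le T$, $\Lambda>9$, $N\lambda q=h$ and $cq\ge20aM/\sqrt T$. By Markov's inequality for $\exp(\sum_t\chi_t)$, line~\ref{line:cap} stops the method with probability at most $e^{(e-1)T-3T}\le\delta/4$. From now on we analyze the method without that line.

Let $\tilde x$ minimize $\tilde f$ on $\X$, let $z\sim N(0,I)$, and put
\[
v_t=A_t^{-1}(x_t-\tilde x),\quad F_t(y)=\tilde f(x_t+A_ty),\quad \Phi_t(y)=\E_zF_t(y+z),\quad H_t=\nabla^2\Phi_t(0)\succeq0 .
\]
Gaussian integration by parts gives $\nabla\Phi_t(0)=\E_z[F_t(z)z]$ and $H_t=\E_z[F_t(z)(zz^\top-I)]$. For a unit vector $b$, at every point,
\begin{equation}\label{eq:hess}
b^\top\nabla^2\Phi_t\,b\le M\|A_tb\|+M\|A_tb\|^2/\sigma .
\end{equation}
Indeed, the part $F$ of $F_t$ that comes from $f\circ\pi$ contributes $\E_z[\partial_bF(y+z)\ip zb]\le M\|A_tb\|$, and $\nabla\omega$ is $\frac1\sigma$-Lipschitz.

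The matrix $E_t=\gamma u_t(z_tz_t^\top-I)$ has norm at most $|u_t|/2$, so $P_t$ stays positive definite. Let $\nu$ be the first $t\le N$ with $\|A_t\|>2a$ or $\|v_t\|>2R$, and let $\nu=N$ if there is none.

\subsection{A deviation inequality}
Let $\|Y\|_\psi=\inf\{K>0:\E e^{|Y|/K}\le2\}$, which is a norm. For a standard normal $z_1$ we have $\|z_1\|_\psi\le3$, $\|z_1^2\|_\psi\le3$ and $\|z_1^2\pm1\|_\psi\le5$.

\begin{lemma}\label{lem:dev}
For $t<\nu$ let $Y_t,Z_t:\R^d\to\R$ be determined by the history before iteration $t$. Suppose $\E_zY_t(z)=0$ and $\|Y_t(z)\|_\psi,\|Z_t(z)\|_\psi\le K$. For $m\ge h$, with probability at least $1-e^{-m}$,
\[
\sum_{t<\nu}\big(u_tY_t(z_t)+u_t^2Z_t(z_t)\big)\le\frac\lambda c\sum_{t<\nu}\E_z[F_tY_t]+32Km .
\]
\end{lemma}
\begin{proof}
Condition on the history before an iteration $t<\nu$, and drop the index $t$. Write $s=\chi s_1+s_2$, where $s_1$ is the difference of the oracle values and $s_2$ is the penalty term.

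For fixed $\xi$, the part of $s_1$ without $\zeta$ is a centered $2\sqrt2\,aM(\xi)$-Lipschitz function of $(z,z')$. By \eqref{eq:fourth}, $\|s_1\|_{L^4(z,z')}\le5aM(\xi)+2\Delta$. By Lemma~\ref{lem:ext},
\[
|\omega(x+Az)-\omega(x)|\le2ad\|z\|+2a^2\|z\|^2/\sigma .
\]
The right side has $L^4$-norm at most $a(3d^{3/2}+7dT^3/R)\le aT^3/2$. Thus $\|s_2\|_{L^4}\le\lambda aMT^3$.

Let $\varphi(x)=\min\{|x|,x^2\}$. This function bounds both $(\clip x)^2$ and $|x-\clip x|$, and
\[
\varphi(s/c)\le\chi|2s_1/c|^{1+\kappa}+(2s_2/c)^2 .
\]
We have $c\ge4(5aM+2\Delta)q^{\theta-1}$ and $c\ge20aMq^{-1/2}$. Apply Cauchy--Schwarz in $(z,z')$ for fixed $\xi$, and only then average over $\xi$. For every function $W$ of $z$ this gives
\begin{equation}\label{eq:var}
\E[u^2|W|]\le\E[\varphi(s/c)|W|]\le\Big(\frac{\lambda q}2+\frac{\lambda q}{100}\Big)\|W\|_{L^2}\le\lambda q\|W\|_{L^2}.
\end{equation}

Since $Y$ is centered, the terms of $s$ that depend on $z'$ do not contribute to $\E[sY]$. Hence $|\E[sY]-\lambda\E[FY]|\le\lambda\Delta\|Y\|_{L^2}$, and $\Delta\le cq$. Moreover,
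\[
\PP\big(\gamma\|z\|^2>\tfrac12\big)\le3^{d/2}e^{-500h\Lambda}\le(\lambda q)^2 .
\]
Adding the errors due to $\zeta$, to clipping and to this event, we get
\begin{equation}\label{eq:bias}
\Big|\E[uY]-\frac\lambda c\E[FY]\Big|\le3\lambda q\|Y\|_{L^2}.
\end{equation}

By homogeneity we may take $K=1/8$. Then $W=|Y|+|Z|$ satisfies $\E e^{4W}\le2$, which implies $\|Y\|_{L^2}\le1/\sqrt8$. For $X=uY+u^2Z$ we have $|X|\le|u|W$, so
\[
e^X\le1+X+\tfrac12X^2e^{|X|}\le1+uY+u^2e^{2W}.
\]
Since $3/\sqrt8+\sqrt2<3$, \eqref{eq:var} and \eqref{eq:bias} give $\E e^X\le\exp\big(\frac\lambda c\E[FY]+3\lambda q\big)$. Apply Markov's inequality to the resulting supermartingale at time $\nu$. The deviation is at most $3N\lambda q+m\le4m=32Km$.
\end{proof}

\subsection{A curvature inequality}
The next lemma plays the role of the surrogate-loss estimates of \cite{lg}.
\begin{lemma}\label{lem:curv}
Let $F:\R^d\to\R$ be convex, of at most quadratic growth, and let $\Phi(y)=\E_zF(y+z)$ satisfy $\nabla^2\Phi\preceq GI$ everywhere. Put $H=\nabla^2\Phi(0)$ and $G_0=Ge^{-\Lambda^2/2}$. For $\|v\|\le2R$,
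\[
F(0)-F(-v)\le\ip{\nabla\Phi(0)}v-\frac{v^\top Hv}{6R\Lambda}+3\tr H+2RG_0 .
\]
\end{lemma}
\begin{proof}
Fix unit vectors $b,b'$. The function $\psi=b^\top\nabla^2\Phi\,b$ is the Gaussian convolution of the nonnegative measure $\partial_b^2F$. So $s\mapsto e^{s^2/2}\psi(x+sb')$ is a Laplace transform, and hence log-convex. Interpolating between $0$ and $\Lambda$ gives, for $0\le s\le1/\Lambda$,
\[
\psi(x+sb')\le\psi(x)^{1-s/\Lambda}G_0^{s/\Lambda}e^{s\Lambda}\le e\,(\psi(x)+G_0).
\]
In other words,
\begin{equation}\label{eq:harnack}
\nabla^2\Phi(x')\preceq e\big(\nabla^2\Phi(x)+G_0I\big)\quad\text{whenever }\|x-x'\|\le1/\Lambda .
\end{equation}

Let $y=-v$ and $s=1/(2R\Lambda)$. Take the tangent plane of $F$ at $sy+z$, evaluate it at $y$, and average over $z$. By convexity and integration by parts,
\[
F(y)\ge\Phi(sy)+(1-s)\ip{\nabla\Phi(sy)}y-\tr\nabla^2\Phi(sy).
\]
Convexity bounds the first term, and \eqref{eq:harnack} bounds the other two:
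\begin{align*}
\Phi(sy)&\ge F(0)+s\ip{\nabla\Phi(0)}y,\\
\ip{\nabla\Phi(sy)}y&\ge\ip{\nabla\Phi(0)}y+s\big(y^\top Hy/e-4R^2G_0\big),\\
\tr\nabla^2\Phi(sy)&\le e\,(\tr H+dG_0).
\end{align*}
It remains to note that $(1-s)/e\ge1/3$, $4sR^2\le R$ and $ed\le R$.
\end{proof}

\subsection{The main argument}
\begin{proof}[Proof of Theorem \ref{thm:second}]
\textbf{Step 1: the matrix $P_\nu$.} Fix a unit vector $b$. Put $Q_t=b^\top P_tb$ and $b_t=A_t^{-1}b/\sqrt{Q_t}$. Then $\|b_t\|=1$, $\|A_tb_t\|=Q_t^{-1/2}$ and
\[
Q_{t+1}=Q_t\big(1+\gamma u_tS_t(z_t)\big),\qquad S_t(z)=\ip{b_t}z^2-1,\qquad \E_z[F_tS_t]=b_t^\top H_tb_t\ge0 .
\]
When $u_t\ne0$ we have $\gamma|S_t(z_t)|\le\frac12$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$,
\[
\ln(Q_t/Q_{t+1})\le\gamma\big(-u_tS_t(z_t)+u_t^2|S_t(z_t)|\big).
\]
Apply Lemma~\ref{lem:dev} with $K=5$ and $m=h\Lambda$. Outside an event of probability $e^{-h\Lambda}$ we get $\ln(Q_0/Q_\nu)\le160\gamma h\Lambda\le\ln2$, that is, $Q_\nu\ge1/(2a^2)$.

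For an upper bound let $Q^*=T^4/a^2$ and $Y_t=\frac{Q_t}{Q_t+Q^*}S_t$. Then $\ln\frac{Q_{t+1}+Q^*}{Q_t+Q^*}\le\gamma u_tY_t(z_t)$. By \eqref{eq:hess},
\[
\E_z[F_tY_t]\le\frac{M\sqrt{Q_t}+M/\sigma}{Q_t+Q^*}\le\frac{aM}{2T^2}+\frac{aM}{RT}\le cq .
\]
Outside another event of probability $e^{-h\Lambda}$, Lemma~\ref{lem:dev} gives $\ln\frac{Q_\nu+Q^*}{Q_0+Q^*}\le\gamma(h+160h\Lambda)\le\ln2$. Hence $Q_\nu\le4T^4/a^2$.

Now let $b$ range over the coordinate vectors and a $\frac1{10T^3}$-net of the sphere. The number of exceptional events is at most $2(d+(1+20T^3)^d)\le T^{6d}=e^{d\Lambda}$, so their union has probability at most $e^{-L\Lambda}\le\delta/4$. Outside it, $\|P_\nu\|\le\tr P_\nu\le4T^5/a^2$. Therefore every unit vector $b$ satisfies $a\|P_\nu^{1/2}b\|\ge\frac1{\sqrt2}-\frac15>\frac12$. We conclude that
\begin{equation}\label{eq:P}
\|A_\nu\|\le2a,\qquad \ln\frac{\det P_\nu}{\det P_0}\le d\ln(4T^5)\le d\Lambda .
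\end{equation}

\textbf{Step 2: the total smoothing error.} The absolute values of the eigenvalues of $zz^\top-I$ add up to at most $\|z\|^2+d$. Applying $\ln(1+x)\ge x-x^2$ to the eigenvalues of $E_t$, we get
\[
-\frac1\gamma\ln\frac{\det P_{t+1}}{\det P_t}\le u_t\big(d-\|z_t\|^2\big)+u_t^2\,\frac{\|z_t\|^2+d}2 .
\]
Use Lemma~\ref{lem:dev} with $K=5d$ and $m=h$, together with \eqref{eq:P}. Outside a further event of probability $\delta/4$,
\begin{equation}\label{eq:trace}
\frac\lambda c\sum_{t<\nu}\tr H_t\le\frac{d\Lambda}\gamma+160dh\le3100\,dh\Lambda^2=31Rh .
\end{equation}

\textbf{Step 3: the distance to the solution.} The projection does not increase the distance to $\tilde x$ in the metric $P_{t+1}$. So
\[
\|v_{t+1}\|^2\le(v_t-\eta u_tz_t)^\top(I+E_t)(v_t-\eta u_tz_t).
\]
The vector $z_t$ is an eigenvector of $E_t$, and $\|E_t\|\le|u_t|/2$. Expanding, we obtain $\|v_{t+1}\|^2-\|v_t\|^2\le u_tY_t(z_t)+u_t^2Z_t(z_t)$ with
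\[
Y_t(z)=-2\eta\ip{v_t}z+\gamma\big(\ip{v_t}z^2-\|v_t\|^2\big),\qquad Z_t(z)=\eta|\ip{v_t}z|+2\eta^2\|z\|^2 .
\]
For $t<\nu$ we have $\|Y_t\|_\psi\le12\eta R+20\gamma R^2$ and $\|Z_t\|_\psi\le6\eta R+6\eta^2d$. Since $\gamma=\eta/(6R\Lambda)$ and $\eta d\le R$, both are at most $K=13\eta R$.

By \eqref{eq:hess}, Lemma~\ref{lem:curv} applies to $F_t$ with $G=aMT^3$, and then $G_0\le aMT^{-3}\le cq$. Since $F_t(0)=\tilde f(x_t)$ and $F_t(-v_t)=\tilde f(\tilde x)$, it gives
\[
\E_z[F_tY_t]=-2\eta\ip{\nabla\Phi_t(0)}{v_t}+\gamma v_t^\top H_tv_t\le-2\eta\big(\tilde f(x_t)-\tilde f(\tilde x)\big)+6\eta\tr H_t+4\eta Rcq .
\]
Use Lemma~\ref{lem:dev} with $m=h$, the bound \eqref{eq:trace}, and $\|v_0\|\le R$. Outside a last event of probability $\delta/4$,
\begin{equation}\label{eq:pot}
\|v_\nu\|^2+\frac{2\eta\lambda}c\sum_{t<\nu}\big(\tilde f(x_t)-\tilde f(\tilde x)\big)\le R^2+(186+4+416)\eta Rh\le3R^2 .
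\end{equation}

\textbf{Step 4: conclusion.} With probability at least $1-\delta$, line~\ref{line:cap} does not stop the method and both \eqref{eq:P} and \eqref{eq:pot} hold. The sum in \eqref{eq:pot} is nonnegative, so $\|v_\nu\|\le2R$. Together with $\|A_\nu\|\le2a$, this forces $\nu=N$. Since $\lambda N=T$, convexity and \eqref{eq:pot} give
\[
\tilde f(\bar x)-\tilde f(\tilde x)\le\frac{3R^2c}{2\eta T}=750Rcq=750\big(20MDq^\theta+8R\Delta\big).
\]
By Lemma~\ref{lem:ext}, passing from $\tilde f$ to $f$ adds at most $4Md^2\sigma\le4MDq^\theta$. Finally, $R=3600\,d\ln^2T$.
\end{proof}

\section{Proofs of the Lower Bounds}\label{sec:proof3}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
In parts 1--3, let $\chi\sim\mathrm{Bernoulli}(q)$ with $q$ chosen below, and put $a=Mq^\theta/2$.

\textbf{Part 1.} Take $v_0,v_1\in\X$ at distance $D$, and let $f(x,\xi)=\frac{a\chi}q\|x-v\|$ with $v\in\{v_0,v_1\}$. The assumptions hold, and $f(x)=a\|x-v\|$. Let $q=\frac16\min\{1,L/T\}$. With probability $(1-q)^T\ge e^{-L/3}$ every $\chi$ is zero, and then the law of the output does not depend on $v$. So for one $v$ the error is at least $aD/2$ with probability at least $\frac12e^{-L/3}$. This exceeds $\delta$ because $\delta\le\frac18$.

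\textbf{A common construction for parts 2 and 3.} Let $\{F_v\}$ be a finite family of convex $1$-Lipschitz functions, with $v$ uniformly distributed. Put
\[
f(x,\xi)=\frac{a\chi}q\Big(F_v(x)+\frac{\ip zx}{\sqrt d}+Kz_0\Big),\qquad z\sim N(0,I),\quad z_0\sim N(0,1),
\]
with $\chi,z,z_0$ independent. The mean is $aF_v$. The Lipschitz constant is at most $\frac{a\chi}q(1+\|z\|/\sqrt d)$, whose $L^{1+\kappa}$-norm is at most $2aq^{-\theta}=M$.

Reveal $\chi$ to the method. When $\chi=1$, the two values are equivalent to their difference together with $F_v(x)+\ip zx/\sqrt d+Kz_0$. Replace the latter by $Kz_0$. This changes the joint law by $O(1/K)$ in total variation, uniformly over the compact set of queries. So for large $K$, at a cost of $1/100$ in probability over the whole run, we may assume that a call reveals only $\chi$ and, when $\chi=1$ and $x\ne y$, a sample of
\begin{equation}\label{eq:channel}
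N\Big(\frac{F_v(x)-F_v(y)}{\|x-y\|},\ \frac1d\Big).
\end{equation}

\textbf{Part 2.} Choose coordinates in which the cube has vertices $\varrho v/\sqrt d$, $v\in\{\pm1\}^d$. Let
\[
F_v(x)=\frac1{\sqrt d}\sum_i\Big|x_i-\frac{\varrho v_i}{\sqrt d}\Big|,\qquad q=\frac1{16}\min\Big\{1,\frac dT\Big\}.
\]
Let $\PP_v$ be the law of the transcript, and let $v^{(i)}$ be $v$ with the $i$-th sign changed. This change moves the mean in \eqref{eq:channel} by at most $2|x_i-y_i|/(\sqrt d\,\|x-y\|)$. So a call contributes at most $2q(x_i-y_i)^2/\|x-y\|^2$ to the Kullback--Leibler divergence. By the chain rule,
\[
\sum_i\mathrm{KL}(\PP_v\,\|\,\PP_{v^{(i)}})\le2qT\le d/8 .
\]
By Pinsker's inequality, the total variation distances average at most $1/4$ over $i$. Hence the fraction of coordinates in which $\hat x$ has the wrong sign has mean at least $3/8$, and it is at least $1/8$ with probability at least $1/4$. In that case the error is at least $a\varrho/8$. Finally, $\frac14-\frac1{100}>\delta$.

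\textbf{Part 3.} Let $V$ be a maximal $(r_k/2)$-separated subset of $\X$. The balls of radius $r_k/2$ around its points cover $\X$, so $|V|>e^k$. Take $F_v(x)=\|x-v\|$ for $v\in V$, and $q=k/(2T\ln(3d))$. The mean in \eqref{eq:channel} lies in $[-1,1]$. By the capacity bound for the Gaussian channel, a call gives at most $\frac q2\ln(1+d)$ nats about $v$, and the whole transcript at most $k/4$. By Fano's inequality, any estimate of $v$ is wrong with probability at least $\frac34-\frac{\ln2}k>\frac25$. An output with error below $ar_k/4$ would identify $v$.

\textbf{Part 4.} By scaling, let $M=1$ and $\X=B_2^d$. The instances are deterministic. Put $s=\sqrt{2/d_T}$.

Suppose first that $s>1/4$, so that $d_T<32$. Let $a=\min\{1,\Delta\}$. The functions $a|x_1\pm1|$ are both within $\Delta$ of $a|x_1|$, so the noise can make them indistinguishable. Both have minimum $0$, and their sum is at least $2a$. Hence $\Err\ge a$, which suffices.

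Now let $s\le1/4$. Put $a=\min\{1,\sqrt{\Delta/(2s)},\Delta/(4s^2)\}$ and $b=\min\{1,a/(2s)\}$; we may assume $\Delta>0$. For a unit vector $v$ define
\begin{gather*}
N_v(x)=\max\{\ip ux:\ \|u\|\le1,\ |\ip uv|\le s\},\qquad K_v=\{x:|\ip vx|\le s\|x\|\},\\
f_v(x)=\max\{-a\ip vx,\ bN_v(x)-a\},\qquad f_0(x)=\max\{0,\ b\|x\|-a\}.
\end{gather*}
The functions $f_v$ and $f_0$ are convex and $1$-Lipschitz, and $N_v(x)=\|x\|$ on $K_v$. Let $x\in K_v$. If $\|x\|\ge2a/b$, then $b\|x\|-a\ge b\|x\|/2\ge as\|x\|$, so $f_v(x)=f_0(x)$. Otherwise
\[
|f_v(x)-f_0(x)|\le as\|x\|\le2a^2s/b=\max\{2a^2s,4as^2\}\le\Delta .
\]
Thus $\zeta=(f_0-f_v)\mathbf 1_{K_v}$ is an admissible noise, and with it the oracle returns $f_0$ on $K_v$.

Run the method on $f_0$, and draw $v$ independently and uniformly from the sphere. A fixed point lies outside $K_v$ with probability at most $2e^{-ds^2/2}=1/(12T)$. So with probability at least $3/4$, all queries and the output lie in $K_v$. The run on $f_v+\zeta$ is then the same, and $f_v(\hat x)\ge-as\ge-a/4$. On the other hand, $f_v(v)=\max\{-a,bs-a\}\le-a/2$. Hence $\Err\ge a/4$, which is the claimed order.
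\end{proof}

\begin{proof}[Derivation of Table \ref{tab}]
Put $\beta=\frac1p-\frac12$, so that $p>p_\kappa$ means $\beta<\theta$. The ball $B_p^d$ contains a cube of diameter $2d^{-\beta}$. So the lower bounds follow from parts 1 and 2 of Theorem~\ref{thm:lower}.

The upper bounds follow from Theorem~\ref{thm:first}. For the last row use Lemma~\ref{lem:covers}(1). For $p\ge2$ use Lemma~\ref{lem:covers}(3) with $D=2d^{-\beta}$. For $1<p<2$, Sch\"utt's theorem \cite{schutt} states that, with constants depending on $p$,
\[
r_k=O\bigg(\Big(\frac{\ln(1+d/k)}k\Big)^\beta\bigg)\ \text{ for }1\le k\le d,\qquad r_k=O\big(d^{-\beta}e^{-k/d}\big)\ \text{ for }k\ge d .
\]
Apply Lemma~\ref{lem:covers}(2) with $h=L+\ln d$. In the dyadic sum $\sum_kk^\theta r_k$, the terms with $k>d$ contribute $O(d^{\theta-\beta})$. The other terms contribute $O(d^{\theta-\beta})$ if $\beta<\theta$, $O(\ln^{1+\theta}d)$ if $\beta=\theta$, and $O(h^{\theta-\beta}\ln^\beta d)=O(h^\theta)$ if $\beta>\theta$.
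\end{proof}

\end{document}
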